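# Secure Multi-Access Coded Caching: The Exact Small-Cache Tradeoff and a Universal Factor of Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cyclic multi-access coded caching with $N$ files, $K$ users, and access degree $L<K$, where no user may learn anything about a file it does not request. For $N\ge K$, Fang, Lu, Liu, and Kang approximated the optimal rate within the factor $12K/\min\{L,K-L\}$. We determine it within a factor of two for all $N,K,L$ and all feasible cache sizes. The factor tends to one whenever the rate is $o(L)$, and in particular at every cache size as $L/K\to1$. The smallest feasible cache size is exactly $1+\min\{N-2,L-1\}/(K-L)$. For $N\ge3$ and $L\ge2$, we find the exact tradeoff up to cache size $1+(N-2)/(K-L)$, where the optimal rate is $(K-L+1)/2$. The schemes are linear, and the converses hold for arbitrary codes.

## I. Introduction

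In secure cyclic multi-access caching, each of $K$ users reads $L$ consecutive caches on a cycle and hears one broadcast. It must decode one of $N$ files and learn nothing about the others. Fang, Lu, Liu, and Kang [1] build such schemes by lifting a secure single-access *parent* to the cycle. For $N\ge K$, their rate is within a factor $12K/\min\{L,K-L\}$ of the optimum [1, Theorem 6], and within $24$ when $L=2$ and $K\ge4$. For $K>N$, the general guarantee has a further factor $K/N$ at small caches, and feasibility is undecided on an interval of cache sizes. The exact tradeoff is known at $L=K-1$.

Both the schemes and the converse must be improved to close these gaps. The lifting of [1] encodes blocks of parent symbols separately. We encode linearly dependent symbols jointly, so that a cache pays only for what changes from one user to the next. We then design parents in which little changes. In the converse, neighboring users alternate between two files, which forces each new cache to spend one file unit on decoding. We test the remaining files in consecutive blocks and average over the block offsets, so that all unknown entropy terms cancel.

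The paper establishes three results.

- *A universal approximation guarantee.* An explicit function $R_{\rm low}(M)$ satisfies
$$R_{\rm low}\le R^*\le \min\{2,\;1+16R_{\rm low}/L\}\,R_{\rm low}$$
for all parameters and all feasible cache sizes $M$ (Theorem 4).
- *The exact feasibility threshold.* We find the smallest feasible cache size for all $N,K,L$ (Theorem 5).
- *The exact small-cache tradeoff.* For $N\ge3$, the optimal segment known at $L=K-1$ extends to every $L\ge2$ (Theorem 5).

The gain in rate can be unbounded. Take $K\ge4$, $N=K-1$, and $L=K-2$. The achievable envelope of [1] starts at $M=(K-1)/2$ with rate $K$. The optimum at that memory is $3/2$.

### A. Related work

Coded caching was introduced in [2], cyclic access in [3], and user-level file secrecy in [4]. For secure single access, the two endpoints and a two-file segment were found in [5], and the three-user tradeoff in [6]. Fang, Liu, and Kang [7] obtained a factor $9/2$ for single access with both file and demand privacy. We use their scheme when $L=1$. The secure multi-access converse used in [1] is due to Namboodiri and Rajan [8]. Without secrecy, Wan, Wei, Cheng, and Caire [9] proved a factor of two among uncoded placements for $N\ge K$, with a lower bound similar in shape to ours.

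Several ingredients come from earlier work. Sharing only the $N-1$ differences from a reference file appears in [5], [7]. The residual budgets $M-1$ and $R-1$, and the comparison of user groups under alternative demands with one fixed user, appear in [7]. Successive decoding bounds are standard [10], [11], as is symmetrization [12]. Our polynomial keys are an antisymmetric version of Blom's keys [13]. Like the dual encoder of [1], our encoder uses coset coding [14]. Its cache subspaces are chosen by a block version of the twist of a cyclic vector configuration [15].

## II. System Model

We use the model of [1]. Fix $N,K\ge2$ and $1\le L<K$, and put
$$c=K-L.$$
Write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. Users and caches are indexed by $\mathbb Z_K=\{0,\dots,K-1\}$. User $k$ reads the caches in $\mathcal A_k=\{k,\dots,k+L-1\}$ and misses caches $k-c,\dots,k-1$.

The files $W_1,\dots,W_N$ are independent and uniform on a common finite alphabet. All entropies are in file units, so $H(W_n)=1$. The caches $Z_i$ and the broadcasts $X_{\mathbf d}$, $\mathbf d\in[N]^K$, are functions of the files and an independent private seed. The caches do not depend on the public demand $\mathbf d$. For all $\mathbf d$ and $k$, a code must satisfy
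$$H(W_{d_k}\mid Z_{\mathcal A_k},X_{\mathbf d})=0,\qquad I(W_{[N]\setminus\{d_k\}};Z_{\mathcal A_k},X_{\mathbf d}\mid W_{d_k})=0. \tag{1}$$

The memory $M$ and rate $R$ of a code are the largest logarithmic sizes of its cache and broadcast alphabets, in file units. A pair is *achievable* if it lies in the closure of the set of budgets met by codes. Achievable pairs can be combined by memory sharing. Let $R^*(M)$ be the least achievable rate, and call $M$ *feasible* if $R^*(M)<\infty$.

We use three known results.

- **(K1)** The pair $((K-1)/c,\,K)$ is achievable [1, Theorem 3 with $t=0$].
- **(K2)** The least memory at which rate one is achievable is $(N-1)(K-1)/L$ [1, Corollary 1].
- **(K3)** For $L=1$ and $t\in\{0,\dots,K-1\}$, the pair $\big(1+\frac{(N-1)t}{K-t},\frac K{t+1}\big)$ is achievable [7, Theorem 1]. The privacy condition of [7] implies the secrecy condition in (1).

## III. Joint Secure Lifting

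All vector spaces are finite dimensional over a sufficiently large prime field $\mathbb F$. Their dimensions will not depend on the field.

### A. Linear parents and valid encoders

**Definition 1 (Linear parent).** A linear parent consists of a file space $\mathcal W\ne0$, a share space $\mathcal S$, a key space $\mathcal K$, subspaces $\mathcal N_k\subseteq\mathcal S$, and linear maps
$$\delta:\mathcal S\to\mathcal W,\qquad \iota:\mathcal W\to\mathcal K,\qquad b_k:\mathcal K\to\mathcal W,\qquad \Phi_j:\mathcal S\to\mathcal K$$
such that, for all $j,k\in\mathbb Z_K$,
$$\delta|_{\mathcal N_k}\text{ is bijective},\qquad b_k\iota=\mathrm{id},\qquad b_k\Phi_j=\mathbf 1\{j=k\}\,\delta\ \text{ on }\mathcal N_k. \tag{2}$$

User $k$ is meant to know each share vector modulo $\mathcal N_k$, and the key modulo $\ker b_k$.

**Definition 2 (Valid encoder).** Let $(\mathcal N_k)_{k\in\mathbb Z_K}$ be subspaces of a space $\mathcal V$. An encoder of *size* $m$ is a randomized map from $v\in\mathcal V$ to segments $C_0,\dots,C_{K-1}\in\mathbb F^m$. It is *valid* if, for every $k$, the window $C_{\mathcal A_k}$ determines the coset $v+\mathcal N_k$ and has a distribution that depends only on this coset.

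### B. A joint encoder

**Theorem 1 (Joint encoder).** Let the subspaces $\mathcal N_k\subseteq\mathcal V$ have equal dimension. Suppose that

- (a) $\dim\mathcal N_k-\dim(\mathcal N_k\cap\mathcal N_{k+1})\le m$ for every $k$, where $m$ is an integer;
- (b) any $L+1$ consecutive subspaces sum to $\mathcal V$;
- (c) any $c+1$ consecutive subspaces intersect in $0$.

Then a valid encoder of size $m$ exists.

*Proof sketch.* We add coordinates to $\mathcal V$ and extend each $\mathcal N_k$ to a direct sum of $c$ spaces of dimension $m$, one for each cache that user $k$ misses. The caches store a random decomposition of $(v,0)$ along these spaces. ∎

This does not conflict with the allocation lower bound in [1, Theorem 4]. That bound concerns encoders that must also work when their formal inputs are independent.

### C. From a parent to a multi-access scheme

**Proposition 1 (Lifted linear parent).** Suppose that the families $(\mathcal N_k)$ and $(\ker b_k)$ of a linear parent have valid encoders of sizes $m_{\mathcal S}$ and $m_{\mathcal K}$. Then the following pair is achievable:
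$$(M,R)=\left(\frac{(N-1)m_{\mathcal S}+m_{\mathcal K}}{\dim\mathcal W},\ \frac{\dim\mathcal K}{\dim\mathcal W}\right).$$

*Proof sketch.* The caches encode one key and a random $\delta$-preimage of each difference $W_n-W_1$. The key masks the broadcast, and (2) lets each user remove the interference. ∎

Both results are proved in full in Appendix A.

## IV. Memory-Rate Results

Define
$$M_{\min}=1+\frac{\min\{N-2,L-1\}}{c},\qquad M_{\rm cor}=1+\frac{N-2}{c},\qquad \nu=\begin{cases}N-2,&L\ge2,\\ N-1,&L=1.\end{cases}$$

### A. Achievable Points

**Theorem 2 (Three constructions).** Let $L\ge2$. The following pairs are achievable.

(i) $\left(M_{\rm cor},\dfrac{c+1}2\right)$.

(ii) $\left(1+(N-2)p,\dfrac1p\right)$, for $c\ge2$ and $\dfrac1c\le p\le1-\dfrac1L$.

(iii) $\left(1+\dfrac{N-2+1/\ell}{q},\ \Big(1+\dfrac1\ell\Big)\dfrac{q+1}2\right)$, for integers $2\le q\le c$ and $\ell\ge1$ with $\ell(q+1)\le L-1$.

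*Proof sketch.* In (i), files are polynomials of degree at most $c$ modulo constants, and the key is an antisymmetric bivariate polynomial. In (ii), the users' views are differentials on a graded space. Neighboring differentials anticommute, which makes neighboring views overlap. Construction (iii) is a tensor product of these two types. The complete proof is in Appendix B. ∎

**Example 1.** For $(K,L)=(4,2)$, construction (i) uses two symbols per file. Fix distinct points $\alpha_0,\dots,\alpha_3$ and a uniform antisymmetric polynomial $Y(x,y)$ of degree at most two in each variable. Cache $i$ stores $Y(\alpha_{i-1},\alpha_i)$ and one share symbol of each file difference. The broadcast has three symbols, so $(M,R)=(N/2,3/2)$.

### B. Converses and the Approximation Guarantee

**Theorem 3 (Converses for arbitrary codes).** Every achievable pair satisfies the following.

(i) $M\ge M_{\min}$ and $R\ge1$.

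(ii) If $\nu\ge1$, then for every integer $0\le s\le c-1$,
$$R\ge s+1-\frac{s(s+1)}{2\nu}(M-1). \tag{3}$$

(iii) If $L\ge2$ and $N\ge L+2$, then
$$R\ge R_{\rm seg}(M):=\frac{c+1}2+\Big(K-\frac{c+1}2\Big)\frac{N-2-c(M-1)}{N-L-1}. \tag{4}$$

*Proof sketch.* Suppose that $c+1$ consecutive users alternate between two files. Then the $c$ caches missed by the first user carry at most $c(M-1)$ further units, and these must determine the files of the other $L-1$ users. This gives (i). Averaging over staggered blocks of test files gives (ii). Pairing complementary parts of the missed window gives (iii). The complete proof is in Appendix C. ∎

Put $f(p)=\sum_{j=0}^{c-1}(1-jp)^+$. For $M\ge M_{\min}$, define
$$R_{\rm low}(M)=\begin{cases}R_{\rm seg}(M),&L\ge2\text{ and }M<M_{\rm cor},\\ 1,&L\ge2\text{ and }N=2,\\ f\big((M-1)/\nu\big),&\text{otherwise.}\end{cases}$$
The first case occurs only when $N\ge L+2$.

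**Theorem 4 (Universal approximation guarantee).** For all $N,K\ge2$, all $1\le L<K$, and every feasible $M$,
$$R_{\rm low}(M)\le R^*(M)\le\min\Big\{2,\ 1+\frac{16R_{\rm low}(M)}L\Big\}\,R_{\rm low}(M). \tag{5}$$
Moreover, $R^*(M)/R_{\rm low}(M)\le1+8(K-L+1)/L$ at every feasible $M$.

*Proof sketch.* The function $f$ has corners $(1/q,(q+1)/2)$. Construction (ii) is within a factor of two of this curve, and construction (iii) approaches its corners when $q\ll L$. The complete proof is in Appendix D. ∎

### C. Exact Boundary Results

**Theorem 5 (Feasibility threshold and small-cache tradeoff).** A cache size $M$ is feasible if and only if $M\ge M_{\min}$. For $L\ge2$, the following also hold.

(i) If $3\le N\le L+1$, then $M_{\min}=M_{\rm cor}$ and $R^*(M_{\min})=(K-L+1)/2$.

(ii) If $N\ge L+2$, then $R^*=R_{\rm seg}$ on $[M_{\min},M_{\rm cor}]$. This is the segment joining
$$\Big(\frac{K-1}{K-L},\,K\Big)\qquad\text{and}\qquad\Big(1+\frac{N-2}{K-L},\,\frac{K-L+1}2\Big).$$

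*Proof.* We have $M_{\min}=\min\{(K-1)/c,\,M_{\rm cor}\}$, and the first term attains the minimum when $L=1$. Thus (K1), Theorem 2(i), and Theorem 3(i) give the threshold. In (i), inequality (3) with $s=c-1$ matches Theorem 2(i). In (ii), inequality (4) matches memory sharing between (K1) and Theorem 2(i). ∎

At $L=K-1$, inequality (4) becomes $(K-1)M+(N-K)R\ge KN-2K+1$, the line in [1, Theorem 7].

## V. Conclusion

The optimal rate of secure cyclic multi-access caching is now known within a factor of two on its whole domain, and that domain is known exactly. The lower bound is asymptotically exact when the rate is $o(L)$. For $N\ge3$ and $L\ge2$, it is exact up to $M_{\rm cor}$.

We have not determined the exact tradeoff beyond $M_{\rm cor}$, or for two files, when $L\le K-2$. The function $R_{\rm low}$ cannot be exact everywhere. For $2\le L\le K-2$ it equals one at $M=N-1$, where (K2) gives $R^*>1$. Constructions (ii) and (iii) also use file lengths at least exponential in $K$, whereas construction (i) uses only $K-L$ symbols per file.

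## References

[1] H. Fang, Q. Lu, N. Liu, and W. Kang, "Secure multi-access coded caching: A lifting approach," arXiv:2610.05136, 2026.

[2] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, 2014.

[3] J. Hachem, N. Karamchandani, and S. Diggavi, "Coded caching for multi-level popularity and access," *IEEE Trans. Inf. Theory*, 2017.

[4] V. Ravindrakumar, P. Panda, N. Karamchandani, and V. M. Prabhakaran, "Private coded caching," *IEEE Trans. Inf. Forensics Security*, 2018.

[5] H. Fang, N. Liu, and W. Kang, "Characterizing the optimal memory-rate tradeoff in secure coded caching for small buffer or small rate," arXiv:2504.19601, 2025.

[6] H. Fang, N. Liu, and W. Kang, "The exact memory-rate tradeoff for three-user secure coded caching," arXiv:2611.06311, 2026.

[7] H. Fang, N. Liu, and W. Kang, "Order-optimal coded caching with file and demand privacy," arXiv:2610.06998, 2026.

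[8] K. K. K. Namboodiri and B. S. Rajan, "Improved lower bounds for multi-access coded caching," *IEEE Trans. Commun.*, 2022.

[9] K. Wan, H. Wei, M. Cheng, and G. Caire, "The exact optimal delivery scheme for the cyclically $L$-separated placement in multi-access coded caching," arXiv:2611.21006, 2026.

[10] C.-Y. Wang, S. Saeedi Bidokhti, and M. Wigger, "Improved converses and gap results for coded caching," *IEEE Trans. Inf. Theory*, 2018.

[11] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," *IEEE Trans. Inf. Theory*, 2019.

[12] C. Tian, "Symmetry, outer bounds, and code constructions: A computer-aided investigation on the fundamental limits of caching," *Entropy*, 2018.

[13] R. Blom, "An optimal class of symmetric key generation systems," *EUROCRYPT*, 1984.

[14] L. H. Ozarow and A. D. Wyner, "Wire-tap channel II," *AT&T Bell Labs Tech. J.*, 1984.

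[15] G. Muller and D. E. Speyer, "The twist for positroid varieties," *Proc. London Math. Soc.*, 2017.

## Appendix A. The Joint Encoder and Secure Assembly

### A. Proof of Theorem 1

Let $E_k\subseteq\mathcal V^*$ be the annihilator of $\mathcal N_k$, and let $s=\dim E_k$. By (a), $s-\dim(E_{k-1}\cap E_k)\le m$. We may assume $m\le s$, since otherwise we can replace $m$ by $s$ and pad the segments.

*Step 1: decomposition into runs.* For integers $a\le b$, put $E_{a,b}=E_a\cap\dots\cap E_b$ and $e_{a,b}=\dim E_{a,b}$. By (b), $E_{a,b}=0$ when $b-a\ge L$. For each cyclic interval $[a,b]$ of at most $L$ users, choose a basis of a complement of $E_{a-1,b}+E_{a,b+1}$ in $E_{a,b}$. Each basis vector is the *label* $y_\rho$ of a *run* $\rho$ supported on $[a,b]$. The number of these runs is
$$e_{a,b}-e_{a-1,b}-e_{a,b+1}+e_{a-1,b+1}.$$
By telescoping, exactly $s$ runs contain user $k$, and $s-e_{k-1,k}\le m$ runs start at $k$.

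By descending induction on $b-a$, the labels of the runs containing $[a,b]$ span $E_{a,b}$. Hence the labels of the $s$ runs containing $k$ form a basis of $E_k$. If fewer than $m$ runs start at $k$, cut runs between $k-1$ and $k$ until exactly $m$ do. Both pieces of a cut run keep its label.

*Step 2: extension of the labels.* The runs meeting $\{k,\dots,k+c\}$ are those containing $k$ and those starting at $k+1,\dots,k+c$. A run of the second kind ends by $k+c+L-1=k+K-1$, so it does not contain $k$. There are therefore exactly $s+cm$ such runs. By (c), their labels span $\mathcal V^*$.

Put $\widehat{\mathcal V}=\mathcal V\oplus\mathbb F^{\,s+cm-\dim\mathcal V}$. Extend each label to a linear form $\hat y_\rho$ on $\widehat{\mathcal V}$, treating the new coefficients as variables. For each $k$, the determinant of the $s+cm$ forms above is a nonzero polynomial in these variables. Since $\mathbb F$ is large, one choice of the coefficients makes all $K$ determinants nonzero.

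*Step 3: the cache subspaces.* Let $\widehat{\mathcal N}_k$ be the common kernel of the forms $\hat y_\rho$ whose runs contain $k$. Put
$$\mathcal U_i=\widehat{\mathcal N}_{i+1}\cap\dots\cap\widehat{\mathcal N}_{i+c}.$$
Step 2 gives $\dim\widehat{\mathcal N}_k=cm$, $\dim\mathcal U_i=m$, and $\widehat{\mathcal N}_i\cap\mathcal U_i=0$. We claim that
$$\widehat{\mathcal N}_k=\mathcal U_{k-c}\oplus\dots\oplus\mathcal U_{k-1}. \tag{6}$$
Each summand lies in $\widehat{\mathcal N}_k$. Suppose that $\sum_{i=k-c}^{k-1} x_i=0$ with $x_i\in\mathcal U_i$, and let $i$ be the largest index with $x_i\ne0$. All earlier terms lie in $\widehat{\mathcal N}_i$. Then $x_i\in\widehat{\mathcal N}_i\cap\mathcal U_i=0$, a contradiction. Counting dimensions proves (6).

The spaces $\mathcal U_i$ span $\widehat{\mathcal V}$. Indeed, let $y$ be a form that vanishes on all of them. By (6), for every $k$ it is a combination of the $\hat y_\rho$ whose runs contain $k$. Its restriction to $\mathcal V$ therefore lies in $\bigcap_kE_k=0$. Since the labels at one user are independent, $y=0$.

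*Step 4: encoding.* Choose $(C_i)\in\prod_i\mathcal U_i$ uniformly subject to $\sum_iC_i=(v,0)$. By (6), a window $C_{\mathcal A_k}$ has exactly one completion if
$$\sum_{i\in\mathcal A_k}C_i\in(v,0)+\widehat{\mathcal N}_k,$$
and none otherwise. Thus the window determines this coset and is uniform on a set that depends only on the coset. Knowing the coset is equivalent to knowing $y_\rho(v)$ for the runs containing $k$, and hence to knowing $v+\mathcal N_k$. ∎

### B. Proof of Proposition 1

Take the files uniform in $\mathcal W$. Set $S_1=0$. For $n\ge2$, draw $S_n$ uniformly from $\delta^{-1}(W_n-W_1)$, and draw $Y$ uniformly from $\mathcal K$. Encode $S_2,\dots,S_N$ with the share encoder and $Y$ with the key encoder. All draws and encoders use independent seeds. Each cache stores its segments, and the server sends
$$X=\iota W_1+\sum_j\Phi_jS_{d_j}+Y.$$
The memory and rate are as stated.

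User $k$ recovers $\bar S=(S_n+\mathcal N_k)_n$ and $b_kY$ from its window. By (2),
$$b_kX-b_kY=W_{d_k}+\sum_j\big(b_k\Phi_j-\mathbf 1\{j=k\}\delta\big)S_{d_j}, \tag{7}$$
and the last sum is a function of $\bar S$. So the user decodes $W_{d_k}$.

Since $\mathcal S=\mathcal N_k\oplus\ker\delta$, the tuple $\bar S$ is independent of the library. The key makes $X$ uniform and independent of the library and shares. Hence $(\bar S,X)$ is independent of the library. By (7), $b_kY$ is a function of $(\bar S,X,W_{d_k})$. Finally, given the library, shares, and key, the distribution of the window depends only on $(\bar S,b_kY)$. The user's whole observation can therefore be simulated from $W_{d_k}$, which proves (1). ∎

## Appendix B. Proofs of the Achievable Points

### A. The polynomial parent

Fix $2\le q\le c$ and distinct points $\alpha_k\in\mathbb F$, $k\in\mathbb Z_K$. Let $\mathcal P$ be the space of polynomials of degree at most $q$. Let $\bar{\mathcal P}$ be its quotient by the constants, and write $\bar g$ for the class of $g$. Put
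$$\mathcal I_k=\{k-q,\dots,k-1\},\qquad u_i(x)=\prod_{k=i+1}^{i+q}(x-\alpha_k).$$
Thus $u_i(\alpha_k)=0$ exactly when $i\in\mathcal I_k$.

On any $q+1$ consecutive indices, the matrix $(u_i(\alpha_k))$ is triangular with nonzero diagonal. So any $q+1$ consecutive $u_i$ form a basis of $\mathcal P$. Also, $(u_i)_{i\in\mathcal I_k}$ is a basis of the polynomials in $\mathcal P$ that vanish at $\alpha_k$, and $(\bar u_i)_{i\in\mathcal I_k}$ is a basis of $\bar{\mathcal P}$. By interpolation, choose $v_{j,i}\in\mathcal P$ with
$$v_{j,i}(\alpha_k)=\mathbf 1\{j=k\}\qquad\text{whenever }i\in\mathcal I_k.$$

Let $\Omega$ be the span of the polynomials $g\wedge h=g(x)h(y)-h(x)g(y)$, for $g,h\in\mathcal P$. It has dimension $\binom{q+1}2$. For $Y\in\Omega$, the polynomial $Y(\alpha_k,\cdot)$ vanishes at $\alpha_k$. For every $v\in\mathcal P$,
$$(v\wedge u_i)(\alpha_k,\cdot)=v(\alpha_k)\,u_i\qquad(i\in\mathcal I_k). \tag{8}$$

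Put $\Omega_k=\{Y\in\Omega:Y(\alpha_k,\cdot)=0\}$. The values $Y(\alpha_j,\alpha_k)$, for $j<k$ among any $q+1$ consecutive indices, are coordinates on $\Omega$. For $k$ among these indices, $\Omega_k$ is defined by the vanishing of the $q$ coordinates that involve $k$. It follows that
$$\dim\frac{\Omega_k}{\Omega_k\cap\Omega_{k+1}}=q-1,\qquad \Omega_k+\Omega_{k+1}+\Omega_{k+2}=\Omega,\qquad \bigcap_{j=0}^q\Omega_{k+j}=0. \tag{9}$$

*Proof of Theorem 2(i).* For $c=1$, the point is given by (K2). For $c\ge2$, take $q=c$, $\mathcal W=\bar{\mathcal P}$, $\mathcal K=\Omega$, and $\mathcal S=\mathbb F^K$ with standard basis $(\mathbf e_i)$. Let $\mathcal N_k$ be spanned by the $\mathbf e_i$ with $i\in\mathcal I_k$. Define
$$\delta\mathbf e_i=\bar u_i,\qquad \iota\bar g=1\wedge g,\qquad b_kY=\overline{Y(\alpha_k,\cdot)},\qquad\Phi_j\mathbf e_i=v_{j,i}\wedge u_i.$$
The basis property and (8) give (2).

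The set $\mathcal I_k$ consists of the caches that user $k$ misses. Storing coordinate $i$ in cache $i$ is therefore a valid share encoder of size one. Since $\ker b_k=\Omega_k$ and $L\ge2$, equation (9) and Theorem 1 give a key encoder of size $c-1$. Proposition 1 yields $M=(N+c-2)/c$ and $R=(c+1)/2$. ∎

### B. Parents from complexes

Let $0<p<1$ be rational and put $D=K+3$. A *$p$-complex* consists of nonzero spaces $\mathcal H_0,\dots,\mathcal H_D$ and maps $B_k:\mathcal H_{t+1}\to\mathcal H_t$, for $k\in\mathbb Z_K$ and $0\le t<D$. We require $B_k^2=0$, and the dimensions $h_t=\dim\mathcal H_t$ must satisfy $h_{t+1}=\frac{1-p}ph_t$. Set $\mathcal H_t=0$ for all other $t$.

Let $\Lambda$ be the exterior algebra of $\mathbb F^K$, and let $\partial_k$ be contraction with the $k$th coordinate form. Put $\mathcal G_t=\bigoplus_a\Lambda^a\otimes\mathcal H_{t-a}$ and $\mathcal G=\bigoplus_t\mathcal G_t$. For $\omega\in\Lambda^a$, define
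$$\eta_k(\omega\otimes x)=\partial_k\omega\otimes x+(-1)^a\omega\otimes B_kx,\qquad\Theta_j(\omega\otimes x)=(\mathbf e_j\wedge\omega)\otimes x,$$
and let $\Theta=\sum_j\Theta_j$. Direct expansion gives
$$\eta_k^2=\Theta^2=0,\qquad\eta_k\Theta_j+\Theta_j\eta_k=\mathbf 1\{j=k\},\qquad\eta_j\eta_k+\eta_k\eta_j=1\otimes(B_jB_k+B_kB_j). \tag{10}$$
In particular, $\ker\eta_k=\operatorname{im}\eta_k$ and $\eta_k\Theta+\Theta\eta_k=1$.

**Lemma 1 (Parent of a complex).** Every $p$-complex has the following properties.

1. It gives a linear parent with $\mathcal S=\mathcal G_{K+1}$, $\mathcal K=\mathcal G_{K+2}$, and $\dim\mathcal W=(1-p)\dim\mathcal S=p\dim\mathcal K$. The spaces $\mathcal N_k$ and $\ker b_k$ are the kernels of $\eta_k$ in $\mathcal S$ and $\mathcal K$.
2. In both $\mathcal S$ and $\mathcal K$, the kernel of $\eta_k$ has a fraction $1-p$ of the dimension. If $B_kB_{k+1}=-B_{k+1}B_k$, the common kernel of $\eta_k$ and $\eta_{k+1}$ has a fraction $(1-p)^2$.
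3. Let $A_k:\mathcal U\to\mathcal U'$ be linear maps. Suppose that $\sum_kA_k\otimes B_k:\mathcal U\otimes\mathcal H_{t+1}\to\mathcal U'\otimes\mathcal H_t$ is injective for all $0\le t<D$. Then $\sum_kA_k\otimes\eta_k:\mathcal U\otimes\mathcal G_{t+1}\to\mathcal U'\otimes\mathcal G_t$ is injective for $K\le t<D$. The same holds for surjectivity.

*Proof.* Take $\mathcal W=\Theta\mathcal S\subseteq\mathcal K$, and let $\iota$ be the inclusion. Set $\delta=\Theta$, $b_k=\Theta\eta_k$, and $\Phi_j=\Theta_j$. On $\ker\eta_k$, we have $\eta_k\Theta=1$ and $\eta_k\Theta_j=\mathbf 1\{j=k\}$. For $w\in\mathcal W$, we have $w=\Theta\eta_kw$ with $\eta_kw\in\ker\eta_k$. These identities give (2). Since $\Theta$ is injective on $\operatorname{im}\eta_k$, the maps $b_k$ and $\eta_k$ have the same kernel in $\mathcal K$.

By (10), $\mathcal G=\ker\eta_k\oplus\Theta_k\ker\eta_k$, and $\Theta_k$ is injective on $\ker\eta_k$. Passing to $\ker\eta_k$ thus divides the dimension generating polynomial $(1+z)^K\sum_th_tz^t$ by $1+z$. If $B_k$ and $B_{k+1}$ anticommute, then $\eta_{k+1}$ and $\Theta_{k+1}$ preserve $\ker\eta_k$. The same argument then divides the polynomial by $1+z$ again. For $K\le t\le D$ and $j\in\{0,1,2\}$, the coefficient of $z^t$ after $j$ divisions is $h_t(1-p)^{j-K}$. This proves all the dimension claims.

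In part 3, the map is block triangular with respect to the exterior degree $a$. Its diagonal blocks are direct sums of copies of $\pm\sum_kA_k\otimes B_k$ on $\mathcal U\otimes\mathcal H_{t+1-a}$, where $0\le t-a<D$. ∎

### C. Anticommuting neighbors

**Lemma 2.** Let $L,c\ge2$, and let $p\in[1/c,1-1/L]$ be rational. There is a $p$-complex with $B_kB_{k+1}=-B_{k+1}B_k$ for all $k$, such that for every $0\le t<D$:

- any $c+1$ consecutive maps $B_k$ have zero common kernel in $\mathcal H_{t+1}$;
- the images of any $L+1$ consecutive maps $B_k$ span $\mathcal H_t$.

*Proof.* First assume $p\le1/2$. Choose $h_0$ so that all $h_t$, $ph_t$, and $p^2h_t$ are integers. On $\mathcal H_t=\mathbb F^{h_t}$, take for each $k$ a block $o_k$ of $p^2h_t$ linear forms and a block $\tau_k$ of $p(1-2p)h_t$ linear forms. Choose all these forms as distinct rows of one Vandermonde matrix, so that any $h_t$ or fewer are independent. Put
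$$J_k^t=\ker(o_{k-1},\tau_k,o_k),\qquad O_k^t=J_k^t\cap J_{k+1}^t.$$

For $1\le j\le K-1$, any $j$ consecutive spaces $J_k^t$ involve $(p^2+jp(1-p))h_t$ forms. This number is at most $h_t$ for $j\le3$, and at least $h_t$ for $j=c+1$. Hence any $c+1$ consecutive spaces intersect in $0$. Any three consecutive spaces sum to $\mathcal H_t$, because their forms are independent and no form belongs to all three. The same count gives
$$\dim J_k^t=(1-p)h_t,\qquad\dim O_k^t=(1-p)^2h_t,\qquad\dim(O_{k-1}^t\cap O_k^t)=(1-p)(1-2p)h_t.$$
Therefore $O_{k-1}^t+O_k^t=J_k^t$.

We construct maps $B_k$ with kernel $J_k^{t+1}$ and image $J_k^t$ by induction on $t$. Put $r=p(1-p)h_t=p^2h_{t+1}$. Suppose we have surjections
$$\lambda_k:J_k^t\to\mathbb F^r,\qquad\mu_k:J_{k+1}^t\to\mathbb F^r,$$
both with kernel $O_k^t$. For $t=0$, choose them arbitrarily. Since $O_{k-1}^t+O_k^t=J_k^t$, the pair $(\mu_{k-1},\lambda_k)$ is surjective. Complete it to an isomorphism $\psi_k=(\mu_{k-1},\kappa_k,\lambda_k):J_k^t\to\mathbb F^{ph_{t+1}}$. On $\mathcal H_{t+1}$, define
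$$B_k=\psi_k^{-1}\circ(o_{k-1},\tau_k,o_k).$$
This map has the required kernel and image, and
$$\lambda_kB_k=o_k=\mu_kB_{k+1}. \tag{11}$$

The block $o_k$ vanishes on both $J_k^{t+1}$ and $J_{k+1}^{t+1}$. By (11), $B_{k+1}$ maps $J_k^{t+1}$ into $O_k^t$, and $B_k$ maps $J_{k+1}^{t+1}$ into $O_k^t$. Both restrictions have kernel $O_k^{t+1}$. They are onto, since $p(1-p)h_{t+1}=(1-p)^2h_t$. After fixing a basis of $O_k^t$, we may therefore take $\lambda_k=B_{k+1}$ and $\mu_k=-B_k$ at the next level. There, (11) reads $B_{k+1}B_k=-B_kB_{k+1}$. This completes the case $p\le1/2$.

For $p>1/2$, apply this construction to $1-p\in[1/L,1/2]$ with $L$ and $c$ interchanged. Then take dual spaces and transposed maps, and reverse the degrees. This inverts the dimension ratio, preserves the quadratic relations, and interchanges the two listed properties. ∎

*Proof of Theorem 2(ii).* By closure, we may take $p$ rational. Apply Lemma 1 to the complex of Lemma 2. Part 3 of Lemma 1 gives conditions (b) and (c) of Theorem 1 for both the shares and the key. Part 2 gives condition (a) with
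$$m_{\mathcal S}=p(1-p)\dim\mathcal S=p\dim\mathcal W,\qquad m_{\mathcal K}=p(1-p)\dim\mathcal K=(1-p)\dim\mathcal W.$$
Proposition 1 yields $M=(N-1)p+1-p$ and $R=1/p$. ∎

### D. The product parent

*Proof of Theorem 2(iii).* Use the polynomial notation above with degree $q$. For any space $\mathcal V$ and any $Y\in\Omega\otimes\mathcal V$, define components $Y_{k,i}\in\mathcal V$ by
$$Y(\alpha_k,\cdot)=\sum_{i\in\mathcal I_k}u_i\otimes Y_{k,i}.$$

*Step 1: auxiliary vectors.* We claim that there are nonzero vectors $\xi_i\in\mathbb F^{\ell+1}$, $i\in\mathbb Z_K$, with two properties.

- (P1) Any $L+q$ consecutive tensors $u_i\otimes\xi_i$ span $\mathcal P\otimes\mathbb F^{\ell+1}$.
- (P2) If $Y\in\Omega\otimes\mathbb F^{\ell+1}$ satisfies $Y_{k,i}\in\mathbb F\xi_i$ for $q+1$ consecutive $k$ and all $i\in\mathcal I_k$, then $Y=0$.

For a fixed interval, each property is a full-rank condition on a matrix whose entries are polynomial in the $\xi_i$. In (P2), the matrix is that of the map $(Y,\zeta)\mapsto(Y_{k,i}-\zeta_{k,i}\xi_i)_{k,i}$, with scalars $\zeta_{k,i}$. Since $\mathbb F$ is large, it suffices to satisfy each condition separately. Note that $2q\le L+q\le K$, so the indices used below are distinct modulo $K$.

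For (P1), we have $L+q\ge(\ell+1)(q+1)$. Take $\ell+1$ disjoint groups of $q+1$ consecutive indices, and set $\xi_i=\mathbf e_a$ on the $a$th group.

For (P2) with $k=0,\dots,q$, set $\xi_i=\mathbf e_1$ for $-q\le i<0$ and $\xi_i=\mathbf e_2$ for $0\le i<q$. Let $0\le j<k\le q$. Every negative $i\in\mathcal I_k$ has $u_i(\alpha_j)=0$, so $Y(\alpha_k,\alpha_j)\in\mathbb F\mathbf e_2$. Every nonnegative $i\in\mathcal I_j$ has $u_i(\alpha_k)=0$, so $Y(\alpha_j,\alpha_k)\in\mathbb F\mathbf e_1$. By antisymmetry both values vanish. Hence $Y=0$, and the claim follows.

*Step 2: the parent.* Let $\mathcal H_t=\mathbb F^{\ell+1}\otimes\mathbb F^{\ell^{D-t}}$. Choose any maps $B_i:\mathcal H_{t+1}\to\mathcal H_t$ with kernel $\xi_i\otimes\mathbb F^{\ell^{D-t-1}}$ and image $\xi_i\otimes\mathbb F^{\ell^{D-t}}$. This is a $p$-complex with $p=\ell/(\ell+1)$. Mark its parent from Lemma 1 with primes, and put $w=\dim\mathcal W'$. Then $\dim\mathcal K'=(1+1/\ell)w$ and $\dim\ker b_i'=w/\ell$. Define
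$$\mathcal W=\bar{\mathcal P}\otimes\mathcal W',\qquad\mathcal S=\mathcal P\otimes\mathcal S',\qquad\mathcal K=\Omega\otimes\mathcal K',\qquad\mathcal N_k=\bigoplus_{i\in\mathcal I_k}u_i\otimes\mathcal N_i',$$
and
$$\delta(g\otimes x)=\bar g\otimes\delta'x,\qquad\iota(\bar g\otimes x)=(1\wedge g)\otimes\iota'x,$$
$$b_kY=\sum_{i\in\mathcal I_k}\bar u_i\otimes b_i'Y_{k,i},\qquad\Phi_j(g\otimes x)=\sum_{a\in\mathbb Z_K}(v_{j,a}\wedge g)\otimes\Phi_a'x.$$
The first two conditions in (2) follow from (8) by working in the basis $(\bar u_i)_{i\in\mathcal I_k}$. For the third, let $i\in\mathcal I_k$ and $x\in\mathcal N_i'$. Then (8) gives
$$b_k\Phi_j(u_i\otimes x)=\bar u_i\otimes\sum_av_{j,a}(\alpha_k)\,b_i'\Phi_a'x=v_{j,i}(\alpha_k)\,\bar u_i\otimes\delta'x=\mathbf 1\{j=k\}\,\delta(u_i\otimes x).$$

*Step 3: the share encoder.* The spaces $\mathcal N_k$ and $\mathcal N_{k+1}$ have $q-1$ summands in common, so condition (a) of Theorem 1 holds with $m_{\mathcal S}=w$. By (P1), the map $(x_i)\mapsto\sum_iu_i\otimes B_ix_i$ over $L+q$ consecutive indices is surjective. By Lemma 1, the same is true with $\eta_i$ in place of $B_i$. This gives (b). Elements of $\mathcal N_k$ vanish at $\alpha_k$ and have degree at most $q\le c$, which gives (c).

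*Step 4: the key encoder.* Each $b_k$ is onto, so the kernels have equal dimension. Antisymmetry of $Y(\alpha_k,\alpha_{k+1})$ gives
$$u_{k-q}(\alpha_{k+1})\,Y_{k,k-q}=-u_k(\alpha_k)\,Y_{k+1,k},$$
and both coefficients are nonzero. Thus $Y\in\ker b_k$ implies $Y_{k+1,k}\in\ker b'_{k-q}$, a space of dimension $w/\ell$. The other $q-1$ components of $b_{k+1}$ each have rank at most $w$. The rank of $b_{k+1}$ on $\ker b_k$ is therefore at most $m_{\mathcal K}=(q-1+1/\ell)w$, which is (a).

Condition (b) follows from (9) and $\ker b_k\supseteq\Omega_k\otimes\mathcal K'$. By (P2), the map $Y\mapsto(B_iY_{k,i})_{k,i}$ over $q+1$ consecutive $k$ is injective. By Lemma 1, so is $Y\mapsto(\eta_iY_{k,i})_{k,i}$ on $\mathcal K$. This gives (c).

Proposition 1, with $\dim\mathcal W=qw$ and $\dim\mathcal K=\binom{q+1}2(1+1/\ell)w$, gives the stated pair. ∎

## Appendix C. Proofs of the Converses

Each bound in Theorem 3 is linear and is preserved when $M$ or $R$ increases. It therefore suffices to prove it for a fixed code with memory $M$ and rate $R$. Put $\varepsilon=M-1$ and
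$$U_j=(Z_{\mathcal A_0},\dots,Z_{\mathcal A_j}),\qquad0\le j\le c.$$
The tuple $U_c$ contains all caches. We write $X$ for the broadcast under the demand being considered.

### A. Residual budgets and the memory bound

Secrecy under a demand with $d_0=2$ gives $H(W_1\mid U_0)=1$. Hence every demand with $d_0=1$ satisfies
$$H(X\mid U_0,W_1)=H(X\mid U_0)-1\le R-1. \tag{12}$$

Suppose that $d_k\ne d_{k-1}$. Then $W_{d_k}$ is independent of $(Z_{\mathcal A_{k-1}},X)$, and it becomes decodable when one cache is added. Therefore
$$H(Z_{\mathcal A_k}\mid Z_{\mathcal A_{k-1}},X,W_{d_k})=H(Z_{\mathcal A_k}\mid Z_{\mathcal A_{k-1}},X)-1\le\varepsilon. \tag{13}$$
If $L=1$ and some user requests a file other than $W_{d_k}$, then $W_{d_k}$ is independent of $X$. The same argument gives $H(Z_k\mid X,W_{d_k})\le\varepsilon$.

We define a tuple $O$ of *background files* and a class of demands.

- For $L\ge2$, put $O=(W_1,W_2)$. For $0\le j\le c$, a demand is *$j$-regular* if $(d_0,\dots,d_j)=(1,2,1,2,\dots)$.
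- For $L=1$, put $O=W_1$. For $0\le j<c$, a demand is *$j$-regular* if $d_0=\dots=d_j=1$ and $d_c=2$.

There are $\nu$ files outside $O$. Under any $j$-regular demand, secrecy for user $0$ leaves these files independent and uniform given $(U_0,O,X)$. The chain rule and the bounds above also give
$$H(U_j\mid U_0,O,X)\le j\varepsilon. \tag{14}$$

*Proof of Theorem 3(i).* Equations (12) and (13) give $R\ge1$ and $M\ge1$. This settles $L=1$. For $L\ge2$, take a $c$-regular demand in which users $c+1,\dots,K-1$ request all files of a tuple $T$ of $\min\{N-2,L-1\}$ files outside $O$. Since $(U_c,X)$ determines $T$,
$$\min\{N-2,L-1\}=H(T\mid U_0,O,X)\le H(U_c\mid U_0,O,X)\le c\varepsilon.\qquad∎$$

### B. Staggered blocks

Let $V=(V_1,\dots,V_n)$ be $n\ge1$ distinct files outside $O$. Fix $1\le s\le c$, with $s<c$ if $L=1$. Let $T$ be a tuple of at most $L-1$ further files, taken to be empty unless $s=c$.

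For $1\le u\le s$, let $\mathcal D_u$ be the set of $(u-n)^+$-regular demands in which user $k$ requests $V_{n-u+k}$ for $(u-n)^+<k\le u$. Define $e_0=0$ and
$$e_u=\max_{\mathbf d\in\mathcal D_u}H(U_u\mid U_0,O,V,X_{\mathbf d}).$$

**Lemma 3 (Staggered-block inequality).**
$$n(R-1)\ge\sum_{u=1}^s(n-u\varepsilon+e_u)+\sum_{a=0}^{n-1}H(T\mid U_s,O,V_{1:a}). \tag{15}$$

*Proof.* Define the placement quantities
$$h_{k,a}=H(V_a\mid U_k,O,V_{1:a-1}),\qquad\phi_j=H(U_j\mid U_0,O)-j\varepsilon.$$
Fix an offset $r\in\{0,\dots,n-1\}$, and let $a(k)\in[n]$ satisfy $a(k)\equiv k+r\pmod n$. Cut the list $1,\dots,s$ after each $u$ with $a(u)=n$. This gives *complete* blocks $(j,u]$, with $a(u)=n$ and $j=(u-n)^+$, followed by a possibly empty final block.

Consider a nonempty block $(j,u]$ and a demand in which each of its users $k$ requests $V_{a(k)}$. Decoding gives
$$H(X\mid U_{k-1},O,V_{1:a(k)-1})\ge H(X\mid U_k,O,V_{1:a(k)-1})=h_{k,a(k)}+H(X\mid U_k,O,V_{1:a(k)}).$$
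Iterating along the block, we obtain
$$H(X\mid U_j,O)\ge\sum_{k=j+1}^uh_{k,a(k)}+H(X\mid U_u,O,V_{1:a(u)}). \tag{16}$$

For a complete block, choose the demand in $\mathcal D_u$ that attains $e_u$. By (16),
$$\sum_{k=j+1}^uh_{k,a(k)}\le I(X;U_u,V\mid U_j,O)=H(U_u,V\mid U_j,O)-H(U_u,V\mid U_j,O,X).$$
The chain rule, secrecy for user $0$, and (14) give
$$H(U_u,V\mid U_j,O)=\phi_u-\phi_j+(u-j)\varepsilon+H(V\mid U_u,O),$$
$$H(U_u,V\mid U_j,O,X)=H(U_u,V\mid U_0,O,X)-H(U_j\mid U_0,O,X)\ge n+e_u-j\varepsilon.$$
Consequently,
$$\phi_u-\phi_j\ge\sum_{k=j+1}^uh_{k,a(k)}-H(V\mid U_u,O)+n-u\varepsilon+e_u. \tag{17}$$

For the final block $(j,s]$, take a $j$-regular demand in which each user $k$ of the block requests $V_{a(k)}$. Let the files of $T$ be requested among users $c+1,\dots,K-1$. By (14), $I(X;U_j\mid U_0,O)\ge\phi_j$. Also, $(U_s,X)$ determines $T$. Equations (12) and (16) therefore give
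$$R-1\ge\phi_j+H(X\mid U_j,O)\ge\phi_j+\sum_{k=j+1}^sh_{k,a(k)}+H(T\mid U_s,O,V_{1:a}), \tag{18}$$
where $a=(s+r)\bmod n$. If the final block is empty, then $a=0$ and (18) holds without using (16).

Add (17) over the complete blocks to (18). The terms $\phi_j$ telescope, and $\phi_0=0$. Now sum over the $n$ offsets. Each $u\in[s]$ ends a complete block for exactly one offset, each $h_{u,a}$ occurs exactly once, and $(s+r)\bmod n$ takes each value once. Since $\sum_ah_{u,a}=H(V\mid U_u,O)$, these placement terms cancel and (15) remains. ∎

*Proof of Theorem 3(ii).* The case $s=0$ is $R\ge1$. For $s\ge1$, apply Lemma 3 with $n=\nu$ and $T$ empty, and use $e_u\ge0$. ∎

### C. The affine converse

*Proof of Theorem 3(iii).* Run $K\cdot N!$ independent copies of the code, one for each rotation of the cycle and permutation of the files. This preserves $M$, $R$, and (1). We may therefore assume that entropies are invariant under simultaneous rotation and relabeling of caches, files, and demands.

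Take $s=c$ and $n=N-L-1$, and let $T$ consist of the $L-1$ files outside $(O,V)$. Put $\sigma=(N-2-c\varepsilon)/n$. We bound the terms $e_u$ and the last sum in (15).

First, we show that
$$e_u+e_{c-u}\ge L-1\qquad(0\le u\le c). \tag{19}$$
Membership in $\mathcal D_u$ constrains only users $0,\dots,u$. For $u=0$, take this constraint to be $d_0=1$. Give users $0,\dots,u$ the pattern of $\mathcal D_u$. Give users $u,\dots,c$ the pattern of $\mathcal D_{c-u}$, shifted by $u$ and relabeled by a permutation of the files in $(O,V)$ that sends $W_1$ to $W_{d_u}$. Let the other $L-1$ users request $T$. Then
$$\begin{aligned}L-1&=H(T\mid U_0,O,V,X)\le H(U_c\mid U_0,O,V,X)\\&\le H(U_u\mid U_0,O,V,X)+H(Z_{\mathcal A_u},\dots,Z_{\mathcal A_c}\mid Z_{\mathcal A_u},O,V,X)\\&\le e_u+e_{c-u},\end{aligned}$$
where the last step uses symmetry. Summing (19) gives $\sum_{u=1}^ce_u\ge\frac{c+1}2(L-1)$.

Second, fix $0\le a<n$ and expand $H(T\mid U_c,O,V_{1:a})$ by the chain rule. Each of its $L-1$ terms is the entropy of one file given $U_c$ and at most $a+L$ other files. By file symmetry, each term is at least $H(V_{a+1}\mid U_c,O,T,V_{1:a})$. Hence
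$$\sum_{a=0}^{n-1}H(T\mid U_c,O,V_{1:a})\ge(L-1)H(V\mid U_c,O,T).$$
Take a $c$-regular demand in which users $c+1,\dots,K-1$ request $T$. Decoding, secrecy, and (14) give
$$H(V\mid U_c,O,T)\ge H(V,T\mid U_c,O,X)\ge N-2-c\varepsilon=n\sigma.$$

Substitute both estimates into (15), and use $c\varepsilon-(L-1)=n(1-\sigma)$. After division by $n$,
$$R\ge1+c-\frac{c+1}2(1-\sigma)+(L-1)\sigma=\frac{c+1}2+\Big(K-\frac{c+1}2\Big)\sigma.\qquad∎$$

## Appendix D. Proof of the Approximation Guarantee

*Proof of Theorem 4.* The lower bound follows from Theorem 3, since $f((M-1)/\nu)$ is the maximum of the right side of (3) over $s$. If $L\ge2$ and $M<M_{\rm cor}$, then $R^*=R_{\rm low}$ by Theorem 5. In every other case with $L\ge2$, we have $R_{\rm low}\le f(1/c)=(c+1)/2$. The last claim of the theorem thus follows from (5), using the factor two when $L=1$. It remains to prove the upper bound in (5) outside the exact segment.

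*Properties of $f$.* On each linear piece, $f(p)=(s+1)(1-sp/2)$ for an integer $s$ with $sp\le1$. Hence $pf(p)$ is nondecreasing. Also, $f(1/q)=(q+1)/2$ for $q\in[c]$. The function $f$ is affine between these points and equals one on $[1,\infty)$.

For $p\ge1/c$, put $y=1/p$ and $s=\lceil y\rceil-1$. Then
$$2f(p)-(1+y)=\frac{(y-s)(s+1-y)}y\ge0.$$
Since $f$ is nonincreasing, it follows that
$$2f(p)\ge\min\{c+1,\,1+1/p\}\qquad(p\ge0), \tag{20}$$
with $1/0=\infty$.

*1) Boundary parameters.* Let $L=1$ and $p=(M-1)/(N-1)$. By (K3) with $t=\lfloor Kp/(1+p)\rfloor$, we have $R^*\le\min\{K,1+1/p\}\le2f(p)$. This proves (5), because the minimum in (5) is two.

If $L\ge2$ and $c=1$, Theorem 2(i) gives $R^*=1$ for $M\ge M_{\rm cor}$. If $L,c\ge2$ and $N=2$, Theorem 2(ii) gives $R^*\le L/(L-1)\le\min\{2,1+16/L\}$ for all $M\ge1$.

From now on, let $L,c\ge2$ and $N\ge3$. Put $p=(M-1)/(N-2)\ge1/c$ and $\rho=f(p)=R_{\rm low}(M)$.

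*2) The factor two.* Theorem 2(ii), inequality (20), and $\rho\ge1$ give
$$R^*\le\max\{1/p,\;L/(L-1)\}\le2\rho.$$

*3) The factor $1+16\rho/L$.* By the previous step, we may assume $x:=\rho/L<1/16$. Put
$$\ell=\lfloor1/(3x)\rfloor-1\ge4,\qquad\gamma=1+1/\ell.$$
Inequality (20) gives $1/p\le2\rho-1$. So every positive integer $q\le\lceil\gamma/p\rceil$ satisfies
$$\ell(q+1)\le\frac{\ell+1}p+2\ell<(\ell+1)(2\rho+1)\le3(\ell+1)\rho\le L.$$
For each such $q$ that is at most $c$, the pair $\big(1+(N-2)\gamma/q,\ \gamma f(1/q)\big)$ is therefore achievable. This follows from Theorem 2(iii) for $q\ge2$, and from the point of rate $L/(L-1)$ in Theorem 2(ii) for $q=1$.

If $p/\gamma\ge1/c$, memory sharing among these pairs gives $R^*\le\gamma f(p/\gamma)$. If $p/\gamma<1/c$, Theorem 2(i) gives $R^*\le f(1/c)\le f(p/\gamma)$. Since $pf(p)$ is nondecreasing, $f(p/\gamma)\le\gamma\rho$. Thus $R^*\le\gamma^2\rho$ in both cases.

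Finally, $\ell>(1-6x)/(3x)$, so
$$\gamma^2<\Big(\frac{1-3x}{1-6x}\Big)^2\le1+\frac{6x}{(1-6x)^2}\le1+16x.$$
This proves (5). ∎
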